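# The decidability boundary for global synchronization protocols with guards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaber, Jacobs, Wagner, Kulkarni and Samanta proved that parameterized coverability is decidable for *well-behaved* global synchronization protocols with guards. We replace this sufficient condition by an exact one. The *debt* of a protocol is, roughly, the largest number of processes that are simultaneously obliged to send in order not to violate a later guard. Well-behaved protocols have debt 0, after a normalization that preserves reachability. We show that coverability is decidable, and Ackermann-complete, under any given finite bound on the debt. Conversely, for every protocol of infinite debt, coverability is undecidable for its extensions by unguarded bookkeeping. It follows that there is a largest decidable class closed under extension and change of initial states. We identify this class and give one algorithm for all of it.

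## 1. Previous work and contribution

In a global synchronization protocol (GSP) [1], arbitrarily many identical finite-state processes move together. In each step a bounded number of them send and all others receive. A step may carry a *guard*, which requires all processes to lie in a given set of states. *Coverability* asks whether, for some number of processes, a given pattern of local states is reachable.

The following results are known.

* For unguarded broadcast protocols, coverability is decidable [2] and Ackermann-hard [11, 12].
* With arbitrary guards it is undecidable [3]. One zero test already makes it undecidable for reset nets (Van Begin, see [8, §7.6]) and for transfer nets [9].
* It is decidable for well-behaved GSPs [1, Theorem 3]. The later language-level result of [4] reduces to this theorem. To my knowledge it remains the most general result combining reliable broadcast with such guards.
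* For weaker primitives, including lossy broadcast and guarded synchronization without distinguished senders, Eichler, Jacobs and Weil-Kennedy obtain PSPACE bounds [5]. Their framework excludes rendezvous and reliable broadcast.
* For Petri nets without transfers, zero tests can be handled if they are hierarchical [7]. They can also be handled in Busi's *primitive* nets [6], where a tested place that exceeds a given limit can never be emptied again.

We extend the theorem of [1] to a strict infinite hierarchy whose lowest level already covers all well-behaved GSPs (Theorems 1 and 2). We then prove a matching converse (Theorems 3 and 4). The earlier undecidability proofs construct particular hard systems. Ours starts from an arbitrary protocol that violates our condition.

**Credit for ideas.** Busi's limit is the closest antecedent of debt. Here, however, a state excluded by a guard may be filled without bound and emptied again arbitrarily often. Our decision procedure combines a prophecy variable, in the sense of Abadi and Lamport, with the standard bad-sequence analysis of well-structured systems [11]. Extensions are a form of superposition, in the sense of Chandy and Misra. Detecting lost tokens by a final test is the idea of [8, 9].

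## 2. Definitions and results

### Protocols

A *protocol* P = (S, I, A) has a finite set S of states, a nonempty set I ⊆ S of initial states, and a finite set A of actions. An action a consists of:

* a *receive relation* R_a ⊆ S × S, whose domain G_a is the *guard* of a;
* a nonempty finite indexed family of *slots* s→t, each with a source s and a target t;
* a *type*, either *exact* or *maximal*.

A *label* is a pair (a, J). If a is exact, J is the set of all its slots. If a is maximal, J is any nonempty set of its slots. Slots outside J are *vacant*.

A *configuration* is a vector x ∈ ℕ^S, viewed as a multiset of processes. Write x(X) = Σ_{s∈X} x(s), |x| = x(S), and supp x for the set of occupied states.

There is a *loose step* from x to y with label (a, J) if supp x ⊆ G_a and y arises as follows. Each slot in J is filled by a different process, a *sender*, which moves from the slot's source to its target. Every other process, a *receiver*, moves from its state s to some state of R_a(s).

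A loose step is a *step* if no receiver starts at the source of a vacant slot. A *run* is a finite sequence of steps starting from a configuration supported in I. A *loose run* is defined likewise. If all actions are exact, the two notions coincide.

The GSPs of [1] are the protocols with |I| = 1 in which each R_a is a function f_a on G_a. Exact and maximal actions are their k-sender and k-maximal actions.

For τ ∈ ℕ^S, let Cov(P, τ) be the set of n ≥ 1 such that some run with n processes ends in a configuration y ≥ τ. *Coverability* asks whether Cov(P, τ) ≠ ∅. The property φ_m(s) of [1] is the case where τ consists of m copies of s.

### Debt

For a label (a, J) and W ⊆ S, define

pre_{a,J}(W) = { s : R_a(s) ∩ W ≠ ∅, and every vacant slot with source s has its target in W }.

This set is contained in G_a, and it is monotone in both W and J.

Let x_0, …, x_n be a loose run with labels (a_1, J_1), …, (a_n, J_n). Its *safe sets* are

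W_n = S,  W_{i−1} = pre_{a_i,J_i}(W_i).

An extra process placed in W_i at time i can follow the rest of the run without violating a guard, even if it is drafted into vacant slots. The processes of x_i outside W_i are the *debtors* at time i.

**Definition.** The *debt* δ(P) ∈ ℕ ∪ {∞} is the supremum of x_i(S∖W_i) over all loose runs and all times i. The *structural debt* Δ(P) is the debt of (S, S, A).

Clearly δ(P) ≤ Δ(P).

### Extensions

A protocol Q is an *extension* of P if there is a map π from the states of Q to S that sends initial states to initial states, such that every action b of Q has one of two forms.

* **Lift of an action a of P.** The action b has the type of a, its slots project under π bijectively onto the slots of a, and π(R_b(q)) = R_a(π(q)) for all q.
* **Bookkeeping.** Every slot q→q′ satisfies π(q) = π(q′), and π(R_b(q)) = {π(q)} for all q.

Thus an extension adds local data and unguarded communication about that data. It may use the data to decide who can send. It introduces no new guard, since each of its nontrivial guards is some π⁻¹(G_a). Restricting who can send may leave a slot vacant, which is why debt is defined over loose runs.

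### Results

"Ackermannian" means bounded by the Ackermann function of a primitive recursive function of the input size. Ackermann-completeness refers to the corresponding complexity class **F**_ω.

**Theorem 1 (decidability and cutoffs).** There is a computable Ackermannian bound c = c(P, τ, K) with the following property. If δ(P) ≤ K and Cov(P, τ) contains some n > K, then it contains every n′ ≥ min(n, c). Consequently, on inputs (P, τ, K) with δ(P) ≤ K, coverability is decidable and Ackermann-complete.

**Theorem 2 (comparison with [1]).**

(a) From a well-behaved GSP P one can compute in polynomial time a protocol P\* with Δ(P\*) = 0 that has the same states, initial state and reachability relation.

(b) For each K ≥ 1 there is a GSP E_K with δ(E_K) = Δ(E_K) = K, and a target whose set Cov differs from that of every protocol of smaller debt, for every target. In particular it differs from that of every well-behaved GSP.

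**Theorem 3 (dichotomy).** Fix any protocol P. Consider coverability for inputs (Q, τ), where Q is given as an extension of P.

(a) If δ(P) < ∞, the problem is decidable and Ackermann-complete.

(b) If δ(P) = ∞, the problem is undecidable (Σ₁-complete). If P is a GSP, this holds already for extensions that are GSPs.

Well-behavedness does not depend on the initial state. Among conditions with this property there is a best one, and it needs no bound K as input.

**Theorem 4 (the largest class).** Let 𝒞 = { P : Δ(P) < ∞ }.

(a) Given P and K, it is decidable whether Δ(P) ≤ K.

(b) One algorithm decides coverability for all P ∈ 𝒞.

(c) 𝒞 is closed under extension and under change of the initial set. It contains every class that has these two closure properties and decidable coverability.

Optimality is relative to closure under extension. A class without this closure, such as rendezvous protocols with a single guard [7], can be decidable for other reasons.

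### Facts used

* **(F1)** [10, 11] There is a computable Ackermannian function Λ(r, h) ≥ 1 with the following property. Let v_0, v_1, … be vectors in ℕ^r such that all entries of v_j are at most h(j+1), and v_i ≤ v_j holds for no i < j. Then the sequence has at most Λ(r, h) terms.
* **(F2)** [11, 12] Coverability for unguarded broadcast protocols, and hence for unguarded GSPs, is Ackermann-hard.
* **(F3)** [13] Halting from zero counters is Σ₁-complete for deterministic two-counter machines.

## 3. Finite debt implies decidability

Fix P, τ and K. Let k ≥ 1 bound the number of slots of every action.

We guess the safe sets along a run. A *node* is a pair z = (x, W) with W ⊆ S and x(S∖W) ≤ K. Its size is |z| = |x|. Order nodes by

(x, W) ⊑ (x′, W′) iff W = W′, x ≤ x′, and x and x′ agree outside W.

We use two graphs on the set of nodes. There is an edge (x, W) → (y, W′)

* in the *strict graph* if there is a step from x to y whose label satisfies W ⊆ pre_{a,J}(W′);
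* in the *loose graph* if there is a loose step from x to y whose label satisfies W = pre_{a,J}(W′).

The loose graph is needed only in Section 6. The next two lemmas hold in both graphs, with no assumption on the debt of P.

**Lemma 5.** Let z → z′ be an edge.

(i) If z ⊑ w, there is an edge w → w′ with z′ ⊑ w′.

(ii) If b ⊑ z′, there is an edge w → w′ with w ⊑ z, b ⊑ w′ and |w| ≤ |b| + k + K.

*Proof.* Write z = (x, W) and z′ = (y, W′), and let (a, J) be the label.

(i) By induction it suffices to add one process in a state s ∈ W. Since s ∈ pre_{a,J}(W′) ⊆ G_a, the guard still holds.

Suppose first that we are in the strict graph and some vacant slot has source s. Let the new process fill that slot. Its target lies in W′. The receivers are unchanged and fewer slots are vacant, so we again have a step. Enlarging J only enlarges pre_{a,J}(W′), so we have an edge.

In all other cases, let the new process receive and move to a state of R_a(s) ∩ W′. This gives an edge with the same label.

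In either case the new process ends in W′, so z′ ⊑ w′.

(ii) Mark |b| processes whose end states form the configuration of b. Also mark the senders, and the at most K processes that start outside W. Delete all unmarked processes.

Only receivers are deleted, so a step remains a step and a loose step remains a loose step, with the same label. Call the resulting edge w → w′. The size bound is immediate. All deleted processes start in W, so w ⊑ z. The new end configuration lies between the configuration of b and y, and these two agree outside W′. Hence b ⊑ w′. ∎

Let F = { (y, S) : y ≥ τ }, which is upward closed for ⊑. Put

h = |τ| + k + K,  c = h · Λ(3|S|+1, h).

**Lemma 6.** If a node z has a path to F, then so does some node b ⊑ z with |b| ≤ c.

*Proof.* By Lemma 5(i), if a node has a path of length j to F, so does every larger node.

Take a shortest path z = z_m → … → z_0 ∈ F, and set b_0 = (τ, S) ⊑ z_0. Applying Lemma 5(ii) repeatedly gives nodes b_j ⊑ z_j such that b_j has a path of length j to F and

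|b_j| ≤ |τ| + j(k+K) ≤ h(j+1).

If b_i ⊑ b_j for some i < j, then z_j has a path of length i to F. This contradicts the choice of a shortest path.

Encode a node (x, W) by the vector

(x, 1_W, 1_{S∖W}, K − x(S∖W)) ∈ ℕ^{3|S|+1}.

One node is ⊑ another exactly when its code is componentwise at most the other's. The entries of the code of b_j are at most h(j+1). So (F1) gives m+1 ≤ Λ(3|S|+1, h), and b = b_m has size at most c. ∎

**Proof of Theorem 1.** Suppose δ(P) ≤ K, and take a run from x_0 with n > K processes that covers τ. Annotate it with its safe sets. The debt bound makes every pair (x_i, W_i) a node. So we obtain a path in the strict graph from (x_0, W_0) to F.

Since n > K, some state s ∈ W_0 is occupied in x_0, and hence s ∈ I. Lemma 6 gives a node b ⊑ (x_0, W_0) of size at most min(n, c) with a path to F.

Given n′ ≥ min(n, c), add processes in state s to b until its size is n′. The resulting node is ⊒ b, so it has a path to F. Its configuration is supported in I. Erasing the annotations gives a run with n′ processes that covers τ.

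Hence Cov(P, τ) is nonempty exactly when it meets {1, …, K} ∪ {c}. Exhaustive search of these finite systems takes Ackermannian time.

In an unguarded protocol every safe set equals S, so the debt is 0. Hardness therefore follows from (F2), already for K = 0. ∎

This proof uses the bound K only along runs. So Theorem 1 remains true if K bounds the number of debtors along runs only.

## 4. Comparison with well-behaved protocols

### The conditions of [1]

Let P be a GSP. For X ⊆ S, let cl(X) be the intersection of S and all guards that contain X. This is a closure operator. The relation t ◁ X of [1] means t ∈ cl(X).

Let T_a be the set of slot targets of a, and put H_a = f_a(G_a) ∪ cl(T_a).

An *internal transition* is an action with one slot whose receivers stay put. Write s ⇝_H t if there is a possibly empty path of internal transitions from s to t, all of whose guards contain H. As in [1], these paths are meant to be executable, so they do not use a transition whose source violates its own guard.

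In this notation, P is well-behaved if each action a satisfies one of the following conditions. The strong conditions (C1) and (C2) of [1] are special cases of the first two.

* **(C1w)** a is exact. For every guard G ⊇ T_a and every s ∈ G_a, either f_a(s) ∈ G or f_a(s) ⇝_S t for some t ∈ cl(T_a).
* **(C2w)** a is maximal, every guard that meets T_a contains T_a, and the receivers satisfy the requirement in (C1w).
* **(C3w)** a is an internal transition p→p′. If some guard contains p′ but not p, then for every s ∈ G_a there is t ∈ cl({p′}) with s ⇝_{H_a} t.

### Proof of Theorem 2(a)

Call an action *neutral* if it is an internal transition p→p′ with p ∈ cl({p′}). Every non-neutral action a satisfies:

(1) For each s ∈ G_a there is t ∈ cl(T_a) with f_a(s) ⇝_{H_a} t.

Under (C1w) or (C2w), either the stated path exists, or f_a(s) lies in every guard containing T_a and the empty path works. Under (C3w), non-neutrality is exactly the premise of the condition.

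Define P\* by leaving neutral actions unchanged and, for every other action a and s ∈ G_a, setting

R\*_a(s) = { f_a(s) } ∪ { t ∈ cl(T_a) : f_a(s) ⇝_{H_a} t }.

This is computable by graph search, and the guards are unchanged.

*Reachability is unchanged.* Every step of P is a step of P\*. To simulate a step of P\* on a modified action a, first take the step of P with the same senders. All processes are then in H_a. Next move the receivers along their internal paths, one process at a time. While one process moves, all others are in H_a, so every transition on its path is enabled.

*The structural debt is zero.* We claim that every loose step of P\* from x to y with label (a, J) satisfies

(2) cl(supp x) ⊆ pre_{a,J}(cl(supp y)).

Note that cl(supp x) ⊆ G_a, because supp x ⊆ G_a.

If a is a neutral transition p→p′, then p′ ∈ supp y. Hence

supp x ⊆ supp y ∪ {p} ⊆ cl(supp y),

and so cl(supp x) ⊆ cl(supp y). Receivers stay put and no slot is vacant, so (2) holds.

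If a is not neutral, then cl(T_a) ⊆ cl(supp y). For exact a this holds because T_a ⊆ supp y. For maximal a, the set supp y meets T_a, and every guard meeting T_a contains it. By (1), each s ∈ G_a has a receive move into cl(T_a). All slot targets lie in cl(T_a) as well. So the right side of (2) is all of G_a, and (2) holds.

By (2) and backward induction, cl(supp x_i) ⊆ W_i along every loose run from any configuration. There are no debtors, so Δ(P\*) = 0. ∎

The decidability theorem of [1] thus follows from the case K = 0 of Theorem 1, together with an Ackermannian complexity bound and cutoff.

### Proof of Theorem 2(b)

Let E_K have states p, q, r, initial state p, and two exact actions whose receivers stay put:

* a has guard {p} and K slots p→q;
* b has guard {q} and one slot q→r.

From any configuration, the only possible nonempty action sequences are a, b and ab. A run consisting of one of these actions has no debtors. The sequence ab requires exactly K processes, all starting in p, and they are all debtors at time 0. So δ(E_K) = Δ(E_K) = K, and Cov(E_K, r) = {K}.

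By Theorem 1, if a protocol has debt less than K and its set Cov contains K, then that set contains every n ≥ K. The statement about well-behaved GSPs follows from part (a). ∎

### An example with unboundedly many processes

Modify the smoke detector of [1] so that each reporter must hand over to an idle process before the system resets. All actions are exact, and Env is the initial state.

| Action | Guard | Slots | Receivers that move |
|---|---|---|---|
| Detect | {Env, Ask} | Env→Ask | none |
| Smoke | {Env, Ask} | Ask→Pick | Env→Idle, Ask→Pick |
| Choose | {Pick, Idle} | Pick→Report (twice) | Pick→Idle |
| Handover | all states | Report→Idle, Idle→Idle | none |
| Reset | {Idle} | Idle→Env | Idle→Env |

Handover violates (C1w). Its targets lie in the guard {Idle}, but a receiver in Report stays there and has no internal transition.

Every reachable configuration is of one of three kinds:

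1. supported in {Env, Ask};
2. supported in {Pick, Idle}, with Pick occupied;
3. supported in {Report, Idle}, with at most two processes in Report.

By backward induction, the safe set contains {Env, Ask}, {Pick, Idle} and {Idle}, respectively. Only reporters can be debtors, so δ ≤ 2 and Theorem 1 applies.

## 5. The dichotomy

**Lemma 7.** If Q extends P, then δ(Q) ≤ δ(P) and Δ(Q) ≤ Δ(P).

*Proof.* Project a loose run of Q along π. A bookkeeping step leaves the projected configuration unchanged. A loose step on a lift b of a projects to a loose step on a that fills the corresponding slots. Dropping the bookkeeping steps therefore gives a loose run of P.

For every W ⊆ S, the definition of extension gives

* π⁻¹(pre_{a,J}(W)) ⊆ pre_{b,J}(π⁻¹(W)) if b lifts a;
* π⁻¹(W) ⊆ pre_{b,J}(π⁻¹(W)) if b is bookkeeping.

By backward induction, each safe set in Q contains the preimage of the safe set in P at the corresponding time. So every debtor in Q projects to a debtor in P. The same argument applies when all states of both protocols are initial. ∎

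**Proof of Theorem 3(a).** By Lemma 7, Theorem 1 applies to every extension with the constant K = δ(P). For hardness, every unguarded protocol is an extension of P: let π be constant with value in I, and regard all actions as bookkeeping. Now use (F2). ∎

**Proof of Theorem 3(b).** Coverability is in Σ₁, since runs can be enumerated. We reduce from (F3).

The idea is to pause P and use its debtors as the counters of a machine. A false zero test marks some debtors as lost. We then resume P in a way that cannot finish if any debtor is lost.

Since δ(P) = ∞ and S is finite, the pigeonhole principle gives states u and v, depending only on P, with the following property.

(3) For every N there are a loose run x_0, …, x_n and a time i with x_i(u) ≥ N, u ∉ W_i and x_n(v) ≥ 1.

Let M be a two-counter machine with location set L, initial location ℓ_0 and halting location ℓ_h. Its transitions are (ℓ, op, ℓ′), where op is inc_j, dec_j or zero_j, for j ∈ {1, 2}. We may assume that M empties both counters before halting, and that no transition leaves ℓ_h.

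**States of Q.** A state is a triple (s, γ, ρ), where

* s ∈ S, and π(s, γ, ρ) = s;
* γ ∈ {start} ⊔ L ⊔ 2^S is the *control*;
* ρ ∈ {free, 1, 2, lost, void} is the *role*.

The initial states are I × {start} × {free}. No process will ever have the role void.

Each action of Q goes *from* a control γ *to* a control γ′. This means that all its slots lead from control γ to control γ′, and every receiver adopts γ′, whatever its previous control. Hence all processes always share one control. Every step has a sender, so the action can fire only when that control is γ.

To specify a lift of a, we assign a role to each slot of a. A slot s→t with role ρ becomes (s, γ, ρ)→(t, γ′, ρ). Receivers follow R_a in the first component and keep their roles.

**Phase 1.** For each label (a, J) of P, include a lift of a from start to start. Slots in J get the role free, and all other slots get the role void.

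**Phase 2.** Include the following exact bookkeeping actions. Each has one slot, whose source and target have first component u. Receivers keep their first components, and keep their roles unless stated otherwise.

| For each | Control | Sender's role | Receivers' roles |
|---|---|---|---|
| (one action) | start → ℓ_0 | free → free | |
| (ℓ, inc_j, ℓ′) | ℓ → ℓ′ | free → j | |
| (ℓ, dec_j, ℓ′) | ℓ → ℓ′ | j → free | |
| (ℓ, zero_j, ℓ′) | ℓ → ℓ′ | free → free | j → lost |
| W ⊆ S∖{u} | ℓ_h → W | free → free | |

**Phase 3.** For each label (a, J) and each W′ ⊆ S, include a lift of a from the control pre_{a,J}(W′) to the control W′. Assign roles as follows:

* slots in J get the role free;
* slots outside J whose target is outside W′ get the role lost;
* all other slots get the role void.

The target τ is one process in the state (v, S, free).

The protocol Q is an extension of P and is computable from M. If P is a GSP, then so is Q.

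**If M halts, then τ is coverable.** Choose N larger than the sum of the counters at every point of the halting computation. Take a loose run and a time i as in (3).

Follow this loose run up to time i, using the phase 1 lifts of its labels. These are steps of Q, because the vacant slots have the role void, which no process has.

There are now at least N free processes with first component u. Use them to simulate M in phase 2, representing counter j by the number of processes with role j. No process becomes lost, and at the end all processes are free.

Move to the control W_i, which is allowed since u ∉ W_i. Follow the rest of the loose run in phase 3, through the controls W_{i+1}, …, W_n = S. These are again steps, because no process is lost or void. At the end some process is in (v, S, free).

**If τ is coverable, then M halts.** A covering run passes through the three phases in order and ends with control S.

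Suppose that some process becomes lost in phase 2. Its first component is u, because only such processes acquire role 1 or 2, and first components do not change in that phase. We show that the following holds throughout phase 3.

(4) If the control is W, some lost process has its first component outside W.

This holds on entering phase 3, because there u ∉ W.

Consider a step on the lift associated with (a, J) and W′, so that the current control is W = pre_{a,J}(W′). Take a lost process with first component s ∉ W. There are two cases.

* *Some lost process sends.* It fills a slot with role lost, so it ends outside W′.
* *No lost process sends.* Then all slots with role lost are vacant, and our process is a receiver. By the definition of a step, none of these slots has source (s, W, lost). So every slot of a outside J with source s has its target in W′. Since s ∉ pre_{a,J}(W′), it follows that R_a(s) ∩ W′ = ∅. Our process therefore ends outside W′.

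Lifts preserve roles, so (4) is preserved. But (4) is false when the control is S, a contradiction.

Hence no process becomes lost. Every zero_j action was therefore taken when no process had role j. So phase 2 is a correct computation of M from ℓ_0 to ℓ_h. ∎

## 6. Computing the debt

**Proof of Theorem 4(a).** Take I = S. Let c be the bound of Lemma 6 for τ = 0. We show that if some loose run has more than K debtors at some time, then so does a loose run with at most c + k + K + 1 processes.

Take such a run, and discard everything before the last time with more than K debtors. This does not change the remaining safe sets. We obtain a loose run x_0, …, x_n with

x_0(S∖W_0) > K, and x_i(S∖W_i) ≤ K for all i ≥ 1.

Here n ≥ 1, because W_n = S. The pair (x_1, W_1) is a node, and it has a path to F in the loose graph. By Lemma 6, so does some b ⊑ (x_1, W_1) with |b| ≤ c.

In the first loose step, keep only the following processes:

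* the senders;
* K+1 processes that start outside W_0;
* |b| processes whose end states form the configuration of b.

This gives a loose step from some x′_0 to some x′_1 with the same label. It satisfies |x′_0| ≤ c + k + K + 1 and b ⊑ (x′_1, W_1).

By Lemma 5(i), the node (x′_1, W_1) has a path to F in the loose graph. The annotations on such a path are exactly the safe sets of its underlying loose run. Prefixing the loose step from x′_0 therefore gives a loose run whose first safe set is W_0. It has more than K debtors at time 0, as claimed.

For a fixed number of processes, the existence of such a run is a reachability question in a finite graph on all pairs (x, W). So Δ(P) ≤ K is decidable. ∎

**Proof of Theorem 4(b).** Test K = 0, 1, 2, … until Δ(P) ≤ K. Then δ(P) ≤ K, so Theorem 1 applies. ∎

**Proof of Theorem 4(c).** The value Δ(P) does not depend on I. By Lemma 7, it does not increase under extension. So 𝒞 has both closure properties.

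Suppose a class with both closure properties contains some P = (S, I, A) with Δ(P) = ∞. Then it contains (S, S, A), which has infinite debt, and all extensions of that protocol. Its coverability problem is undecidable by Theorem 3(b). ∎

Two further facts concern δ, which does take the initial states into account. The first gives a cheaper way to establish the hypothesis of Theorem 1.

**Proposition 8.** There is a PSPACE test on inputs (P, K), with K in binary, whose success implies δ(P) ≤ K. It succeeds on (P\*, 0) for every well-behaved P, and on the example of Section 4 with K = 2.

*Proof.* Let [x] be x with every entry capped at K+1. Form a graph on the pairs ([x], W). It has an edge ([x], pre_{a,J}(W′)) → ([y], W′) for every loose step from x to y with label (a, J) and every W′ ⊆ S.

Consider paths from a vertex whose vector is supported in I to a vertex whose set is S. The test succeeds if no such path visits a vertex (ξ, W) with ξ(S∖W) > K.

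Every loose run, annotated with its safe sets, maps to such a path. Also x(X) > K holds exactly when [x](X) > K. So success implies δ(P) ≤ K.

Vertices have polynomial size. An edge can be verified in NP: guess the label, and solve linear integer constraints on the numbers of receivers using each pair in R_a. So the test is in PSPACE.

The proof that Δ(P\*) = 0 uses only supports, through (2). The argument for the example uses only supports and the bound of two reporters. Both therefore apply to paths in this graph. ∎

The second fact shows that the input K in Theorem 1 cannot be omitted.

**Proposition 9.** No algorithm decides coverability for all GSPs of finite debt from (P, τ) alone.

*Proof.* Given a deterministic machine M, take the inc, dec and zero actions of phase 2, without the first state component. Start all processes in (ℓ_0, free). Add one exact action from ℓ_h to a new control *end*. It has a free sender, preserves roles, and has the guard "no process is lost". Then (end, free) is coverable exactly when M halts.

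A run without the new action uses only unguarded actions, so it has no debtors.

A run with the new action follows the unique halting computation of M. All states with role free are safe throughout. So the number of debtors is at most the largest sum of the counters in that computation.

The debt is therefore finite whether or not M halts, and such an algorithm would decide halting. ∎

## References

1. N. Jaber, S. Jacobs, C. Wagner, M. Kulkarni, R. Samanta. Parameterized verification of systems with global synchronization and guards. CAV 2020; arXiv:2004.04896. Conditions and numbering follow the arXiv text.
2. J. Esparza, A. Finkel, R. Mayr. On the verification of broadcast protocols. LICS 1999.
3. E. A. Emerson, V. Kahlon. Model checking guarded protocols. LICS 2003.
4. N. Jaber, C. Wagner, S. Jacobs, M. Kulkarni, R. Samanta. QuickSilver: modeling and parameterized verification for distributed agreement-based systems. OOPSLA 2021.
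5. P. Eichler, S. Jacobs, C. Weil-Kennedy. Parameterized verification of systems with precise (0,1)-counter abstraction. VMCAI 2025; arXiv:2408.05954.
6. N. Busi. Analysis issues in Petri nets with inhibitor arcs. Theoretical Computer Science 275, 2002.
7. K. Reinhardt. Reachability in Petri nets with inhibitor arcs. ENTCS 223, 2008.
8. P. Ganty, R. Majumdar. Algorithmic verification of asynchronous programs. ACM TOPLAS 34, 2012; arXiv:1011.0551.
9. S. Akshay, S. Chakraborty, A. Das, V. Jagannath, S. Sandeep. On Petri nets with hierarchical special arcs. CONCUR 2017; arXiv:1707.01157.
10. D. Figueira, S. Figueira, S. Schmitz, Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. LICS 2011.
11. S. Schmitz, Ph. Schnoebelen. The power of well-structured systems. CONCUR 2013; arXiv:1402.2908.
12. Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS 2010.
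13. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
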